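\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Quantitative stability in affine logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}

\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\rest}{{\restriction}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\err}{err}
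\DeclareMathOperator{\Log}{Log}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
  Ben Yaacov and Ibarlucía showed that stability of an affine formula passes to direct integrals.
  We sharpen their theorem to an identity: the amount by which a formula fails to be stable in a direct integral is obtained by integrating the corresponding amounts in the fibres.
  We also answer their question on $\eps$-stability.
  It passes from a continuous theory to its affine part with the same $\eps$, and it is always witnessed by one explicit affine condition, whose size we bound.
  Finally, the longest $\eps$-ladders in averages of relations of Littlestone dimension $d$ have length $\exp\Theta(d/\eps)$, up to a factor in the exponent that is at most of order $\log\log\log(1/\eps)$ and is bounded for fixed $d$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

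Affine logic is the part of continuous logic in which only affine connectives are allowed.
It originates in work of Bagheri, and its general theory is due to Ben Yaacov, Ibarlucía and Tsankov \cite{BIT}, whose conventions we keep.
Stability in this logic was studied by Ben Yaacov and Ibarlucía \cite{BI}.
Their preservation theorem \cite[\S3]{BI} says that an affine formula that is stable in almost every fibre of a measurable field of structures is stable in the direct integral.
From it they derive that an affine formula that is stable in a continuous theory $\bT$ is stable in the affine part $\bT_\aff$.

These results are qualitative, and in \cite[\S4]{BI} the authors ask for quantitative versions.
Does $\eps$-stability in $\bT$ give $\eps$-stability in $\bT_\aff$, for the same $\eps$?
Can an affine condition witnessing the latter be derived directly from a continuous condition witnessing the former?
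Can this affine condition be a sum over all pairs of indices below some bound?
Here we strengthen the preservation theorem and answer these questions.

The qualitative statement has a long history.
For randomisations it is due to Ben Yaacov and Keisler \cite{BK} and to Ben Yaacov \cite{BY}; see also \cite{KP,EG}.
The closest results without loss in $\eps$ that we know of belong to Banach space theory.
Interchange of double limits up to $\eps$ passes to convex hulls \cite{FHMZ,CMR}, and the associated measure of weak non-compactness of an operator is unchanged by $\ell_p$-sums for $1<p<\infty$ \cite{KPS}.
Explicit bounds for averages have come from online learning \cite{AB,KP}.
They pass through trees, and the translation between trees and ladders for real-valued functions, on which see \cite{CT}, does not preserve $\eps$.

In Section~\ref{sec:Defect} we attach to a bounded function $\varphi(x,y)$ its \emph{defect} $\delta(\varphi)$, the largest difference between its two iterated limits, and prove a Jensen inequality for it.
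The argument uses neither logic nor definability of types.

In Section~\ref{sec:DirectIntegrals} we compute the defect of a direct integral (Theorem~\ref{thm:DirectIntegral}).
For a field with a countable pointwise enumeration the formula reads
\begin{gather*}
  \delta\bigl(\varphi^{M}\bigr) = \int_\Omega \delta\bigl(\varphi^{M_\omega}\bigr)\, d\mu(\omega),
  \qquad \text{where } M = \int_\Omega^\oplus M_\omega \, d\mu(\omega),
\end{gather*}
and there is an exact formula for arbitrary fields as well.
The preservation theorem of \cite{BI} is the case in which the defects of $\varphi$ and $-\varphi$ vanish in almost every fibre.

Section~\ref{sec:Harmonic} is finitary.
Its subject is the \emph{harmonic sum}
\begin{gather*}
  H_N = \frac1N \sum_{i<j<N} \frac{\varphi(x_i,y_j) - \varphi(x_j,y_i)}{j-i}.
\end{gather*}
On an $\eps$-ladder of length $N$, this is at least $\eps(\log N - 1)$.
Theorem~\ref{thm:Harmonic} is a converse: if there is no $\eps$-ladder of length $k$, then $H_N \leq (\eps + o(1)) \log N$, with an explicit error term.
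Since $H_N$ is linear in $\varphi$, such a bound survives averaging.

In Section~\ref{sec:TwoValued} we show that for a $\{0,1\}$-valued function of finite Littlestone dimension $d$, the sums $H_N$ are bounded independently of $N$, by a quantity almost linear in $d$ (Theorem~\ref{thm:TwoValued}).

Section~\ref{sec:Theory} draws the consequences for theories.
Theorem~\ref{thm:Theory} answers the first two questions above affirmatively.
The third has a positive answer with the weights $1/(j-i)$ and a negative one with equal weights (Remark~\ref{rmk:Weights}).
For two-valued formulas of dimension at most $d$, let $N(d,\eps)$ be the greatest possible length of an $\eps$-ladder in the affine part.
Theorem~\ref{thm:Length} states that
\begin{gather*}
  d \lfloor 1/\eps \rfloor \leq \log_2 N(d,\eps) \leq C \, \frac{d}{\eps} \, \Log\Log\min\bigl\{d, \Log(1/\eps)\bigr\},
\end{gather*}
where $\Log x = \log(e+x)$.
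The best upper bound that we can extract from earlier work is $O(d/\eps^2)$.
It follows from binary search along the ladder, together with the optimal estimate of sequential Rademacher averages in \cite{ABDMNY} and their behaviour under expectations \cite{AB,KP}.
Our bound has the right order whenever either parameter is fixed.
In particular, the randomisation of any stable classical formula obeys the same bound $\exp O(1/\eps)$ as the inner product on a Hilbert ball \cite{Jing}.
We do not know whether the iterated logarithm can be removed when both parameters vary.

Throughout, $C$ denotes a positive absolute constant, which may change from one occurrence to the next.

\section{The double limit defect}
\label{sec:Defect}

\begin{dfn}
  Let $A$ and $B$ be non-empty sets.
  The \emph{defect} of a bounded function $\varphi\colon A \times B \to \bR$ is
  \begin{gather*}
    \delta(\varphi) = \sup \Bigl( \lim_i \lim_j \varphi(a_i,b_j) - \lim_j \lim_i \varphi(a_i,b_j) \Bigr),
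  \end{gather*}
  where the supremum is over the sequences $(a_i)$ in $A$ and $(b_j)$ in $B$ for which all the limits exist.
\end{dfn}

Constant sequences show that $\delta(\varphi) \geq 0$.
The double limit property, that is, stability, amounts to $\delta(\varphi) = \delta(-\varphi) = 0$.

Fix a compact interval $\bI$.
Let $\cX = \bI^{\bN \times \bN}$ and $\cY = \bI^\bN$, and let $\rho$ be a compatible metric on $\cY$.
A matrix $F \in \cX$ has rows $F_{i\bullet} \in \cY$ and columns $F_{\bullet j} \in \cY$.

\begin{lem}
  \label{lem:Selection}
  The function $\delta\colon \cX \to \bR$ is universally measurable.
  For each $\eta > 0$ there are universally measurable maps $i_m, j_m \colon \cX \to \bN$ such that, for every $F$, the limits below exist and
  \begin{gather*}
    \lim_m \lim_n F_{i_m(F) j_n(F)} - \lim_n \lim_m F_{i_m(F) j_n(F)} \geq \delta(F) - \eta.
  \end{gather*}
\end{lem}
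\begin{proof}
  The triples $(F,(i_m),(j_m))$ for which the limits exist form a Borel set, on which the difference $\Delta$ of the iterated limits is a Borel function.
  The set $\{\delta > t\}$ is the projection of $\{\Delta > t\}$, so it is analytic, and hence universally measurable.
  For each $k \in \bN$, on the set $\{(k-1)\eta < \delta \leq k\eta\}$, use a Jankov--von Neumann uniformisation of $\{\Delta > (k-1)\eta\}$.
  See \cite[18.1 and 21.10]{Kechris}.
\end{proof}

The next lemma is the usual compactness property of Young measures.

\begin{lem}
  \label{lem:Young}
  Let $\pi$ be a Borel probability measure on $\cX$, and let $\xi_i\colon \cX \to \cY$ be Borel maps.
  There is a Borel family $(\alpha_F : F \in \cX)$ of probability measures on $\cY$ such that, along some subsequence,
  \begin{gather*}
    \int G\bigl(F,\xi_i(F)\bigr)\, d\pi(F) \longrightarrow \iint G(F,p) \, d\alpha_F(p) \, d\pi(F)
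  \end{gather*}
  for every bounded $G$ that is Borel in $F$ and continuous in $p$.
\end{lem}
\begin{proof}
  Choose a subsequence along which the laws of $(F,\xi_i(F))$ converge weakly on the compact space $\cX \times \cY$, and disintegrate the limit over its first marginal $\pi$.
  The conclusion then holds for continuous $G$.
  Such functions are dense in $L^1(\pi; C(\cY))$, and both sides are $1$-Lipschitz in $G$ for the norm of this space.
\end{proof}

\begin{thm}
  \label{thm:Jensen}
  Let $(\Omega,\mu)$ be a probability space, let $\omega \mapsto F^\omega \in \cX$ be $\mu$-measurable, and let $\bar F_{ij} = \int F^\omega_{ij} \, d\mu$.
  Then $\delta(\bar F) \leq \int \delta(F^\omega)\, d\mu$.
\end{thm}
\begin{proof}
  Selecting a sequence of rows and a sequence of columns cannot increase the defect.
  We may therefore assume that $s = \lim_i \lim_j \bar F_{ij}$ and $r = \lim_j \lim_i \bar F_{ij}$ exist, and prove that $s - r \leq \int \delta \, d\pi$, where $\pi$ is the law of $F^\omega$.

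  Lemma~\ref{lem:Young}, applied to the rows and then to the columns, yields families $(\alpha_F)$ and $(\beta_F)$.
  In particular,
  \begin{gather}
    \label{eq:Marginals}
    \iint p(j) \, d\alpha_F(p)\, d\pi = \lim_i \bar F_{ij},
    \qquad
    \iint q(i) \, d\beta_F(q)\, d\pi = \lim_j \bar F_{ij}.
  \end{gather}
  Let $\Pi$ be the measure $d\alpha_F(p)\, d\beta_F(q)\, d\pi(F)$ on $\cX \times \cY \times \cY$.
  For $m \geq 1$, consider the bounded Borel functions
  \begin{align*}
    U_m(F,p,q) & = \sup_i \, \bigl( q(i) - m \rho(F_{i\bullet},p) \bigr), \\
    L_m(F,p,q) & = \inf_j \, \bigl( p(j) + m \rho(F_{\bullet j},q) \bigr).
  \end{align*}
  The function $G(F,p) = \int U_m(F,p,q)\, d\beta_F(q)$ is Borel in $F$ and $m$-Lipschitz in $p$, and $G(F,F_{i\bullet}) \geq \int q(i)\, d\beta_F(q)$.
  Integrate this inequality and let $i \to \infty$ along the subsequence chosen for the rows.
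  By \eqref{eq:Marginals} we obtain $\int U_m \, d\Pi \geq s$.
  Symmetrically, $\int L_m \, d\Pi \leq r$.
  The functions $U_m - L_m$ decrease to some $Z$ with values in $[-\infty,\infty)$, and $\int Z \, d\Pi \geq s - r$ by monotone convergence.

  It remains to show that $Z(F,p,q) \leq \delta(F)$ whenever the left hand side is finite.
  Choose $i_m$ and $j_m$ such that
  \begin{gather*}
    q(i_m) - p(j_m) - m \bigl( \rho(F_{i_m \bullet},p) + \rho(F_{\bullet j_m},q) \bigr) \geq Z(F,p,q) - 1/m.
  \end{gather*}
  Since $p$ and $q$ are bounded, this forces $F_{i_m\bullet} \to p$ and $F_{\bullet j_m} \to q$.
  After passing to a subsequence, $q(i_m)$ and $p(j_m)$ converge as well.
  Then
  \begin{gather*}
    \lim_m \lim_n F_{i_m j_n} - \lim_n \lim_m F_{i_m j_n} = \lim_m q(i_m) - \lim_n p(j_n) \geq Z(F,p,q). \qedhere
  \end{gather*}
\end{proof}

\section{The defect of a direct integral}
\label{sec:DirectIntegrals}

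We need only the following facts from \cite[\S8]{BIT}, which we state for a single sort to lighten notation.
A measurable field over $(\Omega,\mu)$ is a family of structures $M_\omega$ equipped with sections $(e_i : i \in I)$, such that $\{e_i(\omega) : i \in I\}$ is dense in $M_\omega$ and certain measurability conditions hold.
A \emph{simple} section has the form $\omega \mapsto e_{k(\omega)}(\omega)$, where $k$ is measurable with finite range.
The elements of the direct integral $M$ are the almost everywhere limits of simple sections.
If $\psi$ is an affine formula and $f$ is a tuple in $M$, then by \cite[Thm.~8.11]{BIT} the integrand below is $\mu$-measurable and
\begin{gather}
  \label{eq:Los}
  \psi^M(f) = \int_\Omega \psi^{M_\omega}\bigl(f(\omega)\bigr)\, d\mu(\omega).
\end{gather}

Fix an affine formula $\varphi(x,y)$.
For a non-empty countable $J \subseteq I$, let $\delta_J(\omega)$ be the defect of the restriction of $\varphi^{M_\omega}$ to tuples from $\{e_i(\omega) : i \in J\}$.
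It is $\mu$-measurable by Lemma~\ref{lem:Selection}, and $\delta_J(\omega) \leq \delta(\varphi^{M_\omega})$.
As $\varphi$ is uniformly continuous, allowing tuples from the closure of $\{e_i(\omega) : i \in J\}$ does not change $\delta_J(\omega)$.

\begin{thm}
  \label{thm:DirectIntegral}
  Let $M$ be the direct integral of a measurable field $(M_\Omega,e_I)$, and let $\varphi(x,y)$ be an affine formula.
  Then
  \begin{gather*}
    \delta(\varphi^M) = \max_{J} \int_\Omega \delta_J \, d\mu,
  \end{gather*}
  where $J$ ranges over the non-empty countable subsets of $I$.
  In particular:
  \begin{enumerate}
  \item If $I$ is countable, then $\delta(\varphi^M) = \int_\Omega \delta(\varphi^{M_\omega})\, d\mu$.
  \item For any $I$, if $\delta(\varphi^{M_\omega}) \leq \eps$ almost everywhere, then $\delta(\varphi^M) \leq \eps$.
    The same holds with strict inequalities.
  \end{enumerate}
\end{thm}
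\begin{proof}
  The function $\delta_J$ increases with $J$, so the supremum over $J$ is attained at a countable union.

  Let $(a_i) \subseteq M^x$ and $(b_j) \subseteq M^y$.
  There is a countable $J$ such that, almost everywhere, all their coordinates lie in the closure of $\{e_i(\omega) : i \in J\}$.
  The matrix $F^\omega_{ij} = \varphi\bigl(a_i(\omega),b_j(\omega)\bigr)$ then satisfies $\delta(F^\omega) \leq \delta_J(\omega)$, and $\bar F_{ij} = \varphi^M(a_i,b_j)$ by \eqref{eq:Los}.
  Theorem~\ref{thm:Jensen} gives $\delta(\bar F) \leq \int \delta_J\, d\mu$, which proves one inequality.

  For the other, fix $J$ and $\eta > 0$.
  List the $x$-tuples and the $y$-tuples from $(e_i : i \in J)$ as $(c_i : i \in \bN)$ and $(d_j : j \in \bN)$.
  Let $F^\omega_{ij} = \varphi\bigl(c_i(\omega),d_j(\omega)\bigr)$, so that $\delta(F^\omega) = \delta_J(\omega)$.
  With the maps of Lemma~\ref{lem:Selection}, put
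  \begin{gather*}
    a_m(\omega) = c_{i_m(F^\omega)}(\omega), \qquad b_m(\omega) = d_{j_m(F^\omega)}(\omega).
  \end{gather*}
  The indices are $\mu$-measurable with countable range, so these are tuples of almost everywhere limits of simple sections.
  By \eqref{eq:Los} and dominated convergence, the iterated limits of $\varphi^M(a_m,b_n)$ exist, and their difference is at least $\int \delta_J \, d\mu - \eta$.
\end{proof}

\section{Ladders and harmonic sums}
\label{sec:Harmonic}

We return to an arbitrary bounded function $\varphi\colon A \times B \to \bR$.

\begin{dfn}
  Let $\eps > 0$ and $N \geq 2$.
  A sequence $(a_i,b_i : i < N)$ is an \emph{$\eps$-ladder} of length $N$ if $\varphi(a_i,b_j) \geq \varphi(a_{j'},b_{i'}) + \eps$ whenever $i < j$ and $i' < j'$.
  Infinite ladders are defined in the same way.
  The \emph{harmonic sum} of any sequence $(a_i,b_i : i < N)$ is
  \begin{gather*}
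    H_N = H_N(\bar a,\bar b) = \frac1N \sum_{i<j<N} \frac{\varphi(a_i,b_j) - \varphi(a_j,b_i)}{j-i}.
  \end{gather*}
\end{dfn}

The total weight is $W_N = \frac1N \sum_{i<j<N} \frac{1}{j-i} = \sum_{m=2}^N \frac1m$, which lies between $\log N - 1$ and $\log N$.
Clearly
\begin{gather}
  \label{eq:LadderLower}
  H_N \geq \eps W_N \qquad \text{on every $\eps$-ladder of length $N$.}
\end{gather}

To obtain upper bounds we pass to trees.
Let $q \in \{2,3\}$.
We identify the words of length $n$ over $\{0,\dots,q-1\}$, in lexicographic order, with the integers below $q^n$, and denote this set by $q^n$.
A \emph{node} is a word $u$ of length $|u| \leq n$, and $[u]$ is the set of words in $q^n$ extending it.
We write $y = (y_0,\dots,y_{n-1})$ and $y\rest l = (y_0,\dots,y_{l-1})$.
Expectations over words refer to the uniform measure, and $\cF_l$ is the algebra generated by the first $l$ letters.

Let $(c_{st})$ be the antisymmetric $q \times q$ matrix with $c_{01} = 1$ if $q = 2$, and with $c_{01} = c_{12} = c_{20} = 1$ if $q = 3$.
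In both cases $\sum_{s<t} c_{st} = 1$.
For a family $(a_x,b_x : x \in q^n)$, put
\begin{gather*}
  D^q_n = \sum_{l<n} \bE_{|u| = l} \sum_{s,t<q} c_{st} \, \bE_{x \in [us],\, y \in [ut]} \, \varphi(a_x,b_y).
\end{gather*}
The following is a version of Petermichl's idea \cite{Pet} of recovering the Hilbert kernel by averaging over translated and dilated grids.

\begin{lem}
  \label{lem:Averaging}
  Assume that $\varphi$ takes its values in an interval of length one, and let $n = \lceil \log_q N \rceil$.
  Then $\sup H_N \leq \log q \cdot \sup D^q_n + C$.
\end{lem}
\begin{proof}
  Extend a given $(a_i,b_i : i < N)$ periodically to all integers, and let $a(z) = a_{\lfloor z \rfloor}$ and $b(z) = b_{\lfloor z \rfloor}$ for real $z$.
  Define
  \begin{gather*}
    \psi(v) = \frac1N \int_0^N \Bigl( \varphi\bigl(a(z),b(z+v)\bigr) - \varphi\bigl(a(z+v),b(z)\bigr) \Bigr)\, dz.
  \end{gather*}
  Then $|\psi| \leq 1$, and $\psi$ is affine between consecutive integers.
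  Hence $\int_1^N \psi(v)\, dv/v$ differs from $\sum_{m=1}^{N-1} \psi(m)/m$ by at most $C$.
  For such $m$, the value $\psi(m)$ is an average of $N$ terms, of which $m$ wrap around the period.
  So the last sum differs from $H_N$ by at most $1$.

  Now choose independently $z$ uniform in $[0,N)$, two variables $\xi,\xi'$ uniform in $[0,1)$, and $\rho \in [1,q]$ with density $1/(\rho \log q)$.
  For $x \in q^n$, let $a'_x = a\bigl(z + \rho(x+\xi)\bigr)$ and $b'_x = b\bigl(z + \rho(x+\xi')\bigr)$.
  If $|u| = l$, and $x \in [us]$ and $y \in [ut]$ are uniform, then $(y+\xi') - (x+\xi)$ has the law of $q^{n-l-1}(t-s+\zeta)$, where $\zeta$ has density $1 - |\zeta|$ on $[-1,1]$.
  Pairing the terms $(s,t)$ and $(t,s)$, we find
  \begin{gather*}
    \log q \cdot \bE\, D^q_n(\bar a',\bar b') = \sum_{s<t} c_{st}\, \bE_\zeta \int_1^{q^n} \psi\bigl((t-s+\zeta)v\bigr)\, \frac{dv}{v}.
  \end{gather*}
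  The inner integral differs from $\int_1^N \psi(v)\, dv/v$ by at most $2\,|\log(t-s+\zeta)| + \log q$, which has expectation at most $C$.
  Since $\sum_{s<t} c_{st} = 1$, the lemma follows.
\end{proof}

For the rest of this section $q = 2$.
Fix $n \geq 1$ and $0 < \gamma \leq 1$.
In the next two lemmas, $A$ and $B$ are finite and $\varphi$ takes its values in $[-\frac12,\frac12]$.
For distinct $x,y \in 2^n$, let $\ell(x,y)$ be the length of their longest common initial segment.

The induction requires a quantity in which each row and each column is present only during an interval of levels.
Let $\Gamma(\varphi)$ be the maximum of
\begin{gather}
  \label{eq:Gamma}
  \sum_{l<n} \bE_{x,y} \Bigl[ \one_{l \in I_x \cap J_y} \bigl( \sgn(y-x)\, \varphi(a_x,b_y) - \gamma/2 \bigr) \Bigm| \ell(x,y) = l \Bigr]
\end{gather}
over all $a_x \in A$, all $b_y \in B$, and all possibly empty intervals $I_x, J_y \subseteq \{0,\dots,n-1\}$.
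If $A$ or $B$ is empty, let $\Gamma(\varphi) = 0$.
Empty intervals show that $\Gamma(\varphi) \geq 0$, and full intervals show that
\begin{gather}
  \label{eq:DGamma}
  D^2_n \leq n\gamma + 2\Gamma(\varphi).
\end{gather}
Let $\varphi^*(b,a) = -\varphi(a,b)$.
Exchanging $x$ and $y$ shows that $\Gamma(\varphi^*) = \Gamma(\varphi)$.

Once the $a_x$ and $I_x$ are given, write $\sigma_l(y) = 2y_l - 1$ and
\begin{gather*}
  Z_l(y,b) = \bE_x \Bigl[ \one_{l \in I_x} \bigl( \sigma_l(y) \varphi(a_x,b) - \gamma/2 \bigr) \Bigm| \ell(x,y) = l \Bigr].
\end{gather*}
Then $Z_l(\cdot,b)$ is $\cF_{l+1}$-measurable, $|Z_l| \leq 1$, and \eqref{eq:Gamma} equals $\bE_y \sum_{l \in J_y} Z_l(y,b_y)$.

\begin{lem}
  \label{lem:Base}
  If $\max \varphi - \min \varphi \leq \gamma$, then $\Gamma(\varphi) \leq 3\sqrt n$.
\end{lem}
\begin{proof}
  Let $c$ be the midpoint of $\min\varphi$ and $\max\varphi$, so $|c| \leq \frac12$.
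  Let $\rho_l$ and $\rho_l^+$ be the conditional probabilities of the set $\{x : l \in I_x\}$ given $\cF_l$ and $\cF_{l+1}$, respectively.
  The density of this set among the $x$ with $\ell(x,y) = l$ is $2\rho_l(y) - \rho_l^+(y)$.
  Since $\sigma_l \varphi - \gamma/2 \leq \sigma_l c$, we get for every $b$
  \begin{gather*}
    Z_l(\cdot,b) \leq c\, \sigma_l \rho_l + \tfrac12 |\rho_l^+ - \rho_l|.
  \end{gather*}
  The $\sigma_l \rho_l$ are martingale differences bounded by $1$.
  By Doob's $L^2$ inequality, $\bE \max_J \bigl| \sum_{l \in J} \sigma_l \rho_l \bigr| \leq 4\sqrt n$, where $J$ ranges over intervals.

  Next, if $(E_l)$ is an increasing sequence of events, then
  \begin{gather*}
    \sum_{l<n} \bigl\| \bP(E_l | \cF_{l+1}) - \bP(E_l | \cF_l) \bigr\|_2^2
    \leq \sum_{l<n} \Bigl( \bigl\| \bP(E_{l+1} | \cF_{l+1}) \bigr\|_2^2 - \bigl\| \bP(E_l | \cF_l) \bigr\|_2^2 \Bigr) \leq 1.
  \end{gather*}
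  As each $I_x$ is an interval, $\one_{l \in I_x}$ is the difference of the indicators of two such sequences.
  By Cauchy--Schwarz, $\sum_l \bE |\rho_l^+ - \rho_l| \leq 2\sqrt n$.
  The two estimates together give the lemma.
\end{proof}

\begin{lem}
  \label{lem:Step}
  Let $A$ be non-empty and $s \geq -\frac12$.
  Put $B_a = \{b : \varphi(a,b) \geq s\}$ and $\Gamma' = \max_a \Gamma(\varphi\rest_{A \times B_a})$.
  Then
  \begin{gather*}
    \Gamma(\varphi) \leq \Gamma\bigl(\min(\varphi,s)\bigr) + 2 + (2\log_2 n + 6)(\Gamma' + 1).
  \end{gather*}
\end{lem}
\begin{proof}
  Fix the data of \eqref{eq:Gamma}.
  For each node $u$ with $|u| < n$, independently, choose a uniform $x \in [u]$ and let $B(u) = B_{a_x}$.
  Let $\tau(y)$ be the least $l$ such that $b_y \in B(y\rest l)$, or $n$ if there is none.
  We split the sum $\sum_{l \in J_y} Z_l(y,b_y)$ at $\tau(y)$.

  For fixed $y$, let $\pi_l(y)$ be the probability that $b_y \in B(y\rest l)$.
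  Replacing $\varphi$ with $\min(\varphi,s)$ changes $Z_l(y,b_y)$ by at most $2\pi_l(y)$.
  Moreover,
  \begin{gather*}
    \sum_{l<n} \bP\bigl(\tau(y) \geq l\bigr)\, \pi_l(y) = \bP\bigl(\tau(y) < n\bigr) \leq 1.
  \end{gather*}
  Since $J_y \cap [0,\tau(y))$ is an interval, the expected contribution of the levels $l < \tau(y)$ is at most $\Gamma(\min(\varphi,s)) + 2$.

  For the other levels, regard the sets $B(u)$ as fixed.
  Their contribution is at most $\bE_y \max_{t<n} M_{y\rest t}[t,n)$, where
  \begin{gather*}
    M_u[t,t') = \max \Bigl\{ \sum_{l \in J} Z_l(y,b) : b \in B(u),\ J \subseteq [t,t') \text{ an interval} \Bigr\},
  \end{gather*}
  understood to be $0$ if $B(u)$ is empty.
  This is a non-negative $\cF_{t'}$-measurable function of $y$, and it is subadditive under concatenation of intervals.
  For every node $v$ we have $\bE_{y \in [v]} M_u[\,|v|,n) \leq \Gamma'$.
  To see this, copy the data $(a_x,I_x : x \in [v])$ to all the other nodes of length $|v|$, and apply the definition of $\Gamma(\varphi\rest_{A \times B(u)})$.

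  We now use the stopping argument of John and Nirenberg.
  Fix $t < n$ and let $u = y\rest t$.
  Let $t_0 = t$, and let $t_{j+1} \leq n$ be least such that $M_u[t_j,t_{j+1}) > 2\Gamma' + 1$, if there is such a level.
  By Markov's inequality, given $y\rest t_j$, it exists with probability at most $\frac12$.
  So the last index $\nu_t$ for which $t_{\nu_t}$ exists satisfies $\bP(\nu_t \geq j) \leq 2^{-j}$.
  As $|Z_l| \leq 1$, we also have $M_u[t,n) \leq (\nu_t + 1)(2\Gamma' + 2)$.
  Finally,
  \begin{gather*}
    \bE \max_{t<n} \nu_t \leq \sum_{j \geq 1} \min(1, n2^{-j}) \leq \log_2 n + 2. \qedhere
  \end{gather*}
\end{proof}

\begin{thm}
  \label{thm:Harmonic}
  Assume that $\varphi\colon A \times B \to \bR$ takes its values in an interval of length one and has no $\eps$-ladder of length $k$.
  Then for all integers $p \geq 1$ and $N \geq 3$,
  \begin{gather*}
    H_N \leq (\eps + 2^{-p}) \log N + (C \log\log N)^{2kp} \sqrt{\log N}.
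  \end{gather*}
\end{thm}
\begin{proof}
  We may assume that $A$ and $B$ are finite and that $|\varphi| \leq \frac12$.
  Since $H_N \leq \log N$ in any case, we may also assume that $\gamma = \eps + 2^{-p} \leq 1$.
  Let $n = \lceil \log_2 N \rceil$ and $L = 2\log_2 n + 9$.

  Call a function on a product of two finite sets \emph{admissible} if it takes its values in $[-\frac12,\frac12]$ and has no $\eps$-ladder of length $k$.
  Admissibility is preserved by restrictions, by $\psi \mapsto \psi^*$, and by $\psi \mapsto \min(\psi,s)$ for $s \geq -\frac12$.
  For $\eta > 0$, let $G(\eta)$ be the supremum of $1 + \Gamma(\psi)$ over the admissible $\psi$ whose values lie in an interval of length $\eps + \eta$.
  By Lemma~\ref{lem:Base}, $G(2^{-p}) \leq 4\sqrt n$.
  We claim that
  \begin{gather}
    \label{eq:Doubling}
    G(2\eta) \leq L^{2k} G(\eta).
  \end{gather}

  Consider triples $(\psi,r,s)$ in which $\psi\colon A' \times B' \to [r-\eta,s+\eta]$ is admissible, $s - r = \eps$, $s \geq -\frac12$ and $r \leq \frac12$.
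  Each function in the definition of $G(2\eta)$ belongs to such a triple, with $[r,s]$ centred at the midpoint of its range.
  An \emph{alternation} of length $m$ for the triple is a sequence $(z_i : i < m)$ with the following properties: $z_i \in A'$ for even $i$, $z_j \in B'$ for odd $j$, and for such $i$ and $j$,
  \begin{gather*}
    \psi(z_i,z_j) \geq s \ \text{ if } i < j, \qquad \psi(z_i,z_j) \leq r \ \text{ if } i > j.
  \end{gather*}
  An alternation of length $2k$ would give an $\eps$-ladder $(z_{2i},z_{2i+1} : i < k)$.
  It is therefore enough to show that if there is no alternation of length $m \geq 1$, then $1 + \Gamma(\psi) \leq L^{m-1} G(\eta)$.

  For $m = 1$ the set $A'$ is empty, and this is clear.
  Suppose that there is no alternation of length $m+1$, and let $a \in A'$.
  The triple $\bigl((\psi\rest_{A' \times B'_a})^*,-s,-r\bigr)$ has no alternation of length $m$, since we could put $a$ in front of one.
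  The function $\min(\psi,s)$ takes its values in $[r-\eta,s]$.
  So Lemma~\ref{lem:Step} and the induction hypothesis give
  \begin{gather*}
    1 + \Gamma(\psi) \leq G(\eta) + 2 + (L-3) L^{m-1} G(\eta) \leq L^m G(\eta).
  \end{gather*}
  This proves \eqref{eq:Doubling}.

  It follows that $\Gamma(\varphi) \leq G(1) \leq 4L^{2kp}\sqrt n$.
  Now apply \eqref{eq:DGamma} and Lemma~\ref{lem:Averaging}.
\end{proof}

\section{Two-valued functions}
\label{sec:TwoValued}

In this section $\varphi\colon A \times B \to \{0,1\}$, and $\varphi^b = \varphi(\cdot,b)$.
The \emph{Littlestone dimension} of a set $V \subseteq B$, which is Shelah's $2$-rank, is defined by recursion.
We have $\dim V \geq 0$ if $V$ is non-empty, and $\dim V \geq m+1$ if, for some $a \in A$, both sets $\{b \in V : \varphi(a,b) = i\}$ have dimension at least $m$.
We put $\dim \varnothing = -1$, and call $\dim B$ the dimension of $\varphi$.
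A classical formula is stable in a theory if and only if its dimension is bounded over all the models.
Let
\begin{gather*}
  \lambda(d,x) = \Log\Log\min\{d,\Log x\}, \qquad \text{where } \Log x = \log(e+x).
\end{gather*}

\begin{thm}
  \label{thm:TwoValued}
  Let $d \geq 1$, and assume that $\varphi$ has dimension at most $d$.
  Then for all $N \geq 2$,
  \begin{gather*}
    H_N \leq C d \, \lambda\Bigl(d, \frac{\log N}{d}\Bigr) \leq C d \Log\Log d.
  \end{gather*}
\end{thm}

The proof occupies the rest of the section.
Its framework comes from online learning: we use Littlestone's optimal predictions \cite{Lit}, the experts built from them in \cite{BPS}, and chaining \cite{RST} with the fractional covers of \cite{ABDMNY}.
The new ingredient is Proposition~\ref{prp:Cover}, which provides a cover along a martingale whose size is bounded independently of the length of the martingale.

We may assume that $A$ and $B$ are finite and non-empty.
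By the definition of the dimension, for every non-empty $V \subseteq B$ we can fix $h_V\colon A \to \{0,1\}$ such that, for all $a \in A$, the set
\begin{gather*}
  V^a = \{b \in V : \varphi(a,b) \neq h_V(a)\}
\end{gather*}
satisfies $\dim V^a < \dim V$.
For a probability measure $\alpha$ on $A$ and a function $h\colon A \to \{0,1\}$, let $\err_\alpha(h,b) = \alpha\{h \neq \varphi^b\}$.

\begin{dfn}
  Let $0 < g \leq 1$.
  Two subsets of $B$ are \emph{$g$-separated} if there are $\alpha$, $h$ and $\theta$ such that $\err_\alpha(h,\cdot)$ is at most $\theta$ on one of them and at least $\theta + g$ on the other.
  A \emph{$g$-tree} is a finite rooted tree with leaves labelled by elements of $B$, in which each inner vertex has two children, and the sets of labels below these two children are $g$-separated.
  Its \emph{weight} is the sum of $2^{-\mathrm{depth}/2}$ over its leaves.
  We let $w(V)$ be the greatest weight of a $g$-tree with labels in $V$, and $w(\varnothing) = 0$.
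\end{dfn}

The labels of a $g$-tree are distinct, so the maximum exists.
The function $w$ is monotone, and $w(V) \geq 1$ for non-empty $V$.

\begin{lem}
  \label{lem:Weight}
  The function $w$ has the following properties.
  \begin{enumerate}
  \item \label{item:Random}
    If a random subset $S'$ of $S$ contains each element of $S$ with probability at least $c$, then $\bE\, w(S') \geq c\, w(S)$.
  \item \label{item:Chain}
    Let $S_1,\dots,S_D \subseteq V$.
    If $S_1 \cup \dots \cup S_i$ is $g$-separated from $S_{i+1} \cup \dots \cup S_D$ for each $1 \leq i < D$, then $\sum_i w(S_i) \leq \sqrt{2D}\, w(V)$.
  \item \label{item:Total}
    $w(B) \leq (8/g)^d$.
  \end{enumerate}
\end{lem}
\begin{proof}
  For \eqref{item:Random}, take an optimal tree for $S$, keep the branches ending in $S'$, and suppress the vertices left with one child.
  No depth increases.
  For \eqref{item:Chain}, attach optimal trees for the non-empty $S_i$, in order, to the leaves of a binary tree of depth at most $\lceil \log_2 D \rceil$.

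  For \eqref{item:Total}, fix a $g$-tree.
  We run a random walk whose state is a vertex together with a set $V$, starting from the root and $B$, and stopping at a leaf.
  Suppose that we are at an inner vertex, with separating data $\alpha,h,\theta$.
  With probability $\frac14$ we draw $a$ from $\alpha$ and replace $V$ with $V^a$, aborting if this is empty.
  With probability $\frac34$ we move to a child: to the one with errors at most $\theta$ if $\alpha\{h_V \neq h\} < \theta + g/2$, and to the other one otherwise.

  Suppose that $b \in V$ labels a leaf below the current vertex.
  If $\err_\alpha(h_V,b) < g/2$, then with probability $\frac34$ we move towards that leaf.
  Otherwise, with probability at least $g/8$, we replace $V$ with a set of smaller dimension that still contains $b$.
  Hence each leaf is reached with probability at least $(3/4)^{\mathrm{depth}} (g/8)^d$.
  These probabilities have sum at most $1$, and $2^{-1/2} < 3/4$.
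\end{proof}

From now on $q = 3$.
Fix $n \geq 1$ and a family $(a_x : x \in 3^n)$.
For a node $u$, let $\alpha_u$ be the law of $a_x$ for uniform $x \in [u]$.
Then $(\alpha_{y\rest l} : l \leq n)$ is a martingale of probability measures on $A$.

A \emph{predictor} starting at $u$ assigns a function $h_v\colon A \to \{0,1\}$ to every node $v$ that extends $u$ and has length less than $n$.
It has \emph{at most $m$ changes} if, along each $y$, we have $h_{y\rest l} \neq h_{y\rest(l+1)}$ for at most $m$ values of $l$.
It \emph{$\eta$-follows $b$ along $y$} if $\err_{\alpha_{y\rest l}}(h_{y\rest l},b) \leq \eta$ for all $|u| \leq l < n$.

\begin{prp}
  \label{prp:Cover}
  Let $0 < \eta \leq \frac12$, let $K \geq 2$ be an integer, and put $g = \eta/(4K)$ and $Q_k = 2^{2^k}$.
  Assume that
  \begin{gather}
    \label{eq:K}
    Q_{K-1} \geq \min\bigl\{ (8/g)^d,\ 1 + n/d \bigr\}.
  \end{gather}
  Then there is a random predictor, starting at the root and with at most $d$ changes, for which the probability $P(y,b)$ of $\eta$-following $b$ along $y$ satisfies
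  \begin{gather*}
    \bE_y \max_{b \in B} P(y,b)^{-1/2} \leq g^{-25d}.
  \end{gather*}
\end{prp}
\begin{proof}
  Let $\kappa = d/n$ and $\Lambda = 2^{12} g^{-7}$.
  We prove the following by induction on $m$.
  If $0 \leq \dim V \leq m$ and $|u| < n$, then some random predictor starting at $u$, with at most $m$ changes, satisfies
  \begin{gather}
    \label{eq:CoverInduction}
    \bE_{y \in [u]} \max_{b \in V} P(y,b)^{-1/2} \leq \Lambda^m \, w(V)^8 \, e^{\kappa(n - |u|)}.
  \end{gather}
  Since $g \leq 1/16$, the proposition then follows from Lemma~\ref{lem:Weight}\eqref{item:Total}.
  For $m = 0$ the constant predictor $h_V$ makes no errors, so let $m \geq 1$.

  \emph{Removing the elements that drift away from $h_V$.}
  For $b \in V$, the sequence $f_l(b) = \err_{\alpha_{y\rest l}}(h_V,b)$ is a martingale with values in $[0,1]$.
  Let $\theta_k = \eta/2 + 2gk$ for $0 \leq k \leq K$, so $\theta_K = \eta$.
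  We go through the levels $l = |u|,\dots,n-1$ along $y \in [u]$, maintaining a set $R$ of remaining elements, initially $V$.
  At level $l$, let $S_k = \{b \in R : f_l(b) > \theta_k\}$.
  Call $k$ \emph{active} if
  \begin{gather*}
    1 \leq k < K \ \text{ and } \ w(S_k) \geq w(V)/Q_k,
    \qquad \text{or} \qquad
    k = K \ \text{ and } \ S_K \neq \varnothing.
  \end{gather*}
  If some index is active, let $k$ be the least one.
  We then say that an \emph{event of type $k$} occurs at the node $v = y\rest l$, and we remove the set $X_v = S_{k-1}$ from $R$.
  All of this depends only on $y\rest l$.
  By minimality of $k$, or because $Q_0 = 2$ when $k = 1$,
  \begin{gather}
    \label{eq:Removed}
    w(X_v) \leq 2w(V)/Q_{k-1}.
  \end{gather}
  An element removed at level $l$ has $f_l(b) > \eta/2$.
  An element that remains after level $l$ has $f_l(b) \leq \eta$, whether or not an event occurred.

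  \emph{Counting the events.}
  Fix $k < K$ and a node $v$ extending $u$.
  For $y \in [v]$, let $l_1 < \dots < l_D$ be the levels $\geq |v|$ at which events of type $k$ occur.
  Let $T_i$ be the set $S_k$ at level $l_i$, and let
  \begin{gather*}
    T_i' = \{ b \in T_i : f_l(b) \geq \theta_k - g \text{ for all } l_i \leq l \leq n \}.
  \end{gather*}
  Given $y\rest l_i$, an element of $T_i$ belongs to $T_i'$ with some probability $c$, and optional stopping gives $\theta_k < c + (\theta_k - g)$.
  So $c \geq g$, and by Lemma~\ref{lem:Weight}\eqref{item:Random} the conditional expectation of $w(T_i')$ is at least $g\, w(V)/Q_k$.

  On the other hand, $f_{l_i} \geq \theta_k - g$ on $T_1' \cup \dots \cup T_i'$.
  The elements of $T'_{i+1} \cup \dots \cup T'_D$ survived the removal at level $l_i$, so on them $f_{l_i} \leq \theta_{k-1} = \theta_k - 2g$.
  By Lemma~\ref{lem:Weight}\eqref{item:Chain},
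  \begin{gather*}
    \frac{g\, w(V)}{Q_k}\, \bE D \leq \bE \sum_{i \leq D} w(T_i') \leq w(V) \sqrt{2\, \bE D}.
  \end{gather*}
  Thus $\bE_{y \in [v]} D \leq 2Q_k^2/g^2$ for every $v$.

  Let $D_k$ be the total number of events of type $k$ along $y \in [u]$.
  The sum $\sum_{i \leq D_k} i$ is obtained by counting, for each such event, the events of type $k$ from that one onwards.
  Applying the last bound twice, its expectation is at most $(2Q_k^2/g^2)^2 = 4Q_{k-1}^8/g^4$.
  In particular,
  \begin{gather}
    \label{eq:Count}
    \bE_{y \in [u]} \sum_{i=1}^{D_k} i\, e^{-\kappa(i-1)} \leq 4Q_{k-1}^8/g^4.
  \end{gather}
  This holds for $k = K$ too.
  Indeed, if $Q_{K-1} \geq (8/g)^d \geq w(V)$, then $K-1$ is active whenever $K$ is, so $D_K = 0$.
  Otherwise, by \eqref{eq:K}, the sum is at most $(1 - e^{-\kappa})^{-2} \leq (1 + 1/\kappa)^2 \leq Q_{K-1}^2$.

  \emph{The predictor.}
  With probability $\frac12$ we use the constant predictor $h_V$.
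  For $1 \leq k \leq K$ and $i \geq 1$, with probability $1/(2Ki(i+1))$, we use $h_V$ until the $i$th event of type $k$.
  If this event occurs at $v$, we draw $a$ from $\alpha_v$, and from $v$ onwards we use the random predictor that the induction hypothesis provides for $X_v \cap V^a$ and $v$.
  If that set is empty we keep $h_V$.
  There are at most $m$ changes.

  Let $P_{v,a}(y,b)$ be the probability that the predictor for $X_v \cap V^a$ and $v$ does $\eta$-follow $b$ along $y$.
  Let $Y_{v,a}(y)$ be the maximum of $P_{v,a}(y,b)^{-1/2}$ over $b \in X_v \cap V^a$, or $0$ if this set is empty.

  If $b \in V$ is never removed along $y$, then $P(y,b) \geq \frac12$.
  If it is removed by the $i$th event of type $k$, at the node $v$, then
  \begin{gather*}
    P(y,b) \geq \frac{1}{4Ki^2} \sum_{a \,:\, b \in V^a} \alpha_v(a) P_{v,a}(y,b).
  \end{gather*}
  The points $a$ in this sum have total mass greater than $\eta/2 \geq g$, and $K \leq 1/g$.
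  By Jensen's inequality for $t \mapsto t^{-1/2}$,
  \begin{gather*}
    P(y,b)^{-1/2} \leq 2g^{-2}\, i \sum_a \alpha_v(a) Y_{v,a}(y).
  \end{gather*}
  As $|v| \geq |u| + i - 1$, the induction hypothesis and \eqref{eq:Removed} give
  \begin{gather*}
    \bE_{y \in [v]} Y_{v,a}(y) \leq \Lambda^{m-1} \bigl( 2w(V)/Q_{k-1} \bigr)^8 e^{\kappa(n-|u|)} e^{-\kappa(i-1)}.
  \end{gather*}
  Now bound the maximum over $b$ by a sum over all the events, and use \eqref{eq:Count} for each of the $K \leq 1/g$ types.
  The left hand side of \eqref{eq:CoverInduction} is at most
  \begin{gather*}
    \sqrt2 + 2^{11} g^{-7} \Lambda^{m-1} w(V)^8 e^{\kappa(n-|u|)},
  \end{gather*}
  which is at most the right hand side.
\end{proof}

For $f\colon A \to \bR$, $y \in 3^n$ and $l < n$, write $u = y\rest l$ and $s = y_l$, and put
\begin{gather*}
  \Delta_l(y,f) = \alpha_{u(s-1)}(f) - \alpha_{u(s+1)}(f),
\end{gather*}
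where $\alpha(f) = \int f \, d\alpha$ and the letters $s \pm 1$ are taken modulo $3$.
Then $|\Delta_l(y,f)| \leq 3\alpha_u(|f|)$, and
\begin{gather}
  \label{eq:DDelta}
  D_n^3 = 3\, \bE_y \sum_{l<n} \Delta_l(y,\varphi^{b_y}).
\end{gather}
The next lemma is a standard exponential estimate for martingale transforms.

\begin{lem}
  \label{lem:Exponential}
  Let $(f_u : |u| < n)$ be real functions on $A$, with at most $m$ changes along each $y$, such that $\alpha_u(|f_u|) \leq 1$ for all $u$.
  Then
  \begin{gather*}
    \bE_y \exp\Bigl( \tfrac{1}{40} \Bigl| \sum_{l<n} \Delta_l(y,f_{y\rest l}) \Bigr| \Bigr) \leq 2e^{m+1}.
  \end{gather*}
\end{lem}
\begin{proof}
  Let $\Delta_l = \Delta_l(y,f_{y\rest l})$, $z_l = \alpha_{y\rest l}(f_{y\rest l})$ and $z_l' = \alpha_{y\rest(l+1)}(f_{y\rest l})$.
  Then $|z_l| \leq 1$ and $|z_l'| \leq 3$.
  Given $\cF_l$, the variable $z_l'$ has mean $z_l$ and some variance $v$, while $\Delta_l$ has mean $0$ and variance $3v$.
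  For a fixed choice of sign, let $Y_l = \bigl(\pm\Delta_l - (z_l')^2 + z_l^2\bigr)/40$.
  Then $|Y_l| \leq 1$, and
  \begin{gather*}
    \bE(Y_l | \cF_l) = -v/40, \qquad \bE(Y_l^2 | \cF_l) \leq (\sqrt3 + 4)^2 v/40^2 \leq v/40.
  \end{gather*}
  From $e^{Y_l} \leq 1 + Y_l + Y_l^2$ we get $\bE \exp \sum_l Y_l \leq 1$.
  Finally, $z_l' = z_{l+1}$ except at a change, so $\sum_l \bigl((z_l')^2 - z_l^2\bigr) \leq 9(m+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TwoValued}]
  Let $z = \min\{d,\Log(n/d)\}$.
  For $r \geq 1$, let $\eta_r = 2^{-r}$, $K_r = \lceil 2\log_2 z \rceil + r + 10$ and $g_r = \eta_r/(4K_r)$.
  Since $2^{K_r/2} \geq z$ and $2^{K_r/2} \geq 4K_r$, we have $2^{K_r - 1} \geq 2K_r z$.
  Also $\log_2(8/g_r) \leq 2K_r$ and $\log_2(1+n/d) \leq 2\Log(n/d)$.
  So \eqref{eq:K} holds.
  Moreover, $\log(1/g_r) \leq C\bigl(r + \lambda(d,n/d)\bigr)$.

  Let $h^r$, for $r \geq 1$, be independent random predictors given by Proposition~\ref{prp:Cover} for these parameters, and let $h^0 = 0$.
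  Let $E_r(y,b)$ be the event that $h^r$ does $2^{-r}$-follow $b$ along $y$, and let $P_r(y,b) > 0$ be its probability.
  Note that $P_0 = 1$.
  Put
  \begin{gather*}
    \Phi_r(y,b) = \bE_h \Bigl[ \sum_{l<n} \Delta_l(y,h^r_{y\rest l}) \Bigm| E_r(y,b) \Bigr].
  \end{gather*}
  Then $\Phi_0 = 0$, and $\Phi_r(y,b)$ is within $3n2^{-r}$ of $\sum_l \Delta_l(y,\varphi^b)$.

  Fix $r \geq 1$.
  Let $f_u = (h^r_u - h^{r-1}_u)/(3 \cdot 2^{-r})$, except that along each branch we replace $f_u$ with $0$ from the first node at which $\alpha_u(|f_u|) > 1$ onwards.
  This family has at most $2d+1$ changes, so Lemma~\ref{lem:Exponential} applies to $S(y) = \sum_l \Delta_l(y,f_{y\rest l})$.
  On $E_r(y,b) \cap E_{r-1}(y,b)$ no replacement takes place along $y$.
  By independence and Jensen's inequality,
  \begin{align*}
    |\Phi_r(y,b) - \Phi_{r-1}(y,b)|
    & \leq 3 \cdot 2^{-r}\, \bE_h \bigl[\, |S(y)| \bigm| E_r(y,b) \cap E_{r-1}(y,b) \bigr] \\
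    & \leq 120 \cdot 2^{-r} \log \frac{\bE_h\, e^{|S(y)|/40}}{P_r(y,b) P_{r-1}(y,b)}.
  \end{align*}
  Take the maximum over $b$ and then the expectation over $y$.
  By concavity of the logarithm, Lemma~\ref{lem:Exponential} and Proposition~\ref{prp:Cover}, we have
  \begin{gather*}
    \bE_y \log \bE_h\, e^{|S(y)|/40} \leq 2d+3,
    \qquad
    \bE_y \max_b \log \frac{1}{P_r(y,b)} \leq 50 d \log(1/g_r).
  \end{gather*}
  Hence $\bE_y \max_b |\Phi_r - \Phi_{r-1}| \leq C 2^{-r} d \bigl(r + \lambda(d,n/d)\bigr)$.
  Summing over $r$ and using \eqref{eq:DDelta}, we obtain $D^3_n \leq C d\, \lambda(d,n/d)$.
  Lemma~\ref{lem:Averaging} completes the proof, since $\lceil \log_3 N \rceil \leq 2\log N$.
\end{proof}

\section{Quantitative stability in a theory}
\label{sec:Theory}

Let $\bT$ be a consistent continuous theory, possibly an affine one, and let $\varphi(x,y)$ be an affine formula.
The affine part $\bT_\aff$ consists of the affine conditions that follow from $\bT$.
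As in \cite[\S4]{BI}, the formula $\varphi$ is \emph{$\eps$-stable} in $\bT$ if no model of $\bT$ contains an infinite $\eps$-ladder.
Let $\delta_\bT(\varphi) = \sup_{M \vDash \bT} \delta(\varphi^M)$.

\begin{lem}
  \label{lem:EpsStable}
  For $\eps > 0$, the following are equivalent:
  \begin{enumerate}
  \item $\delta_\bT(\varphi) \geq \eps$.
  \item For all $0 < \eps' < \eps$ and all $k \geq 2$, some model of $\bT$ has an $\eps'$-ladder of length $k$.
  \item The formula $\varphi$ is not $\eps$-stable in $\bT$.
  \item Some $M \vDash \bT$ satisfies $\delta(\varphi^M) \geq \eps$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Given sequences whose iterated limits differ by more than $\eps'$, we extract an $\eps'$-ladder by choosing terms from the two sequences alternately, each sufficiently far out.
  Thus (1) implies (2).
  Compactness gives (3) from (2).
  An infinite $\eps$-ladder has a subsequence along which all the limits exist, which gives (4), and (4) implies (1).
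\end{proof}

The harmonic sum $H_N$ is itself an affine formula in the variables $(x_i,y_i : i < N)$.
Let $h_N$ be its supremum over all models of $\bT$.
Then the condition $\sup_{\bar x,\bar y} H_N \leq h_N$ belongs to $\bT_\aff$.
By \eqref{eq:LadderLower},
\begin{gather}
  \label{eq:Transfer}
  \text{if a model of $\bT_\aff$ has an $\eps$-ladder of length $N$, then } \eps W_N \leq h_N.
\end{gather}

\begin{thm}
  \label{thm:Theory}
  We have $\delta_{\bT_\aff}(\varphi) = \delta_\bT(\varphi) = \lim_N h_N/W_N$.
  For $\eps > 0$, the following are equivalent:
  \begin{enumerate}
  \item The formula $\varphi$ is $\eps$-stable in $\bT$.
  \item The formula $\varphi$ is $\eps$-stable in $\bT_\aff$.
  \item For some $N \geq 2$, equivalently for all large $N$,
    \begin{gather*}
      \bT_\aff \vDash \sup_{\bar x,\bar y} \sum_{i<j<N} \frac{\varphi(x_i,y_j) - \varphi(x_j,y_i)}{j-i} < \eps \sum_{i<j<N} \frac{1}{j-i}.
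    \end{gather*}
  \end{enumerate}
  Moreover, assume that in the models of $\bT$ the formula $\varphi$ takes its values in $[0,1]$ and has no $\eps$-ladder of length $k$.
  Let $0 < \eta \leq \frac12$ and $m = k \lceil \log_2(2/\eta) \rceil$.
  If $\log N \geq m^{Cm}$, then $h_N < (\eps + \eta) W_N$, so no model of $\bT_\aff$ has an $(\eps+\eta)$-ladder of length $N$.
\end{thm}
\begin{proof}
  After rescaling, we may assume that $\varphi$ takes its values in $[0,1]$.
  By \eqref{eq:Transfer} and Lemma~\ref{lem:EpsStable}, for every $N$,
  \begin{gather*}
    \delta_\bT(\varphi) \leq \delta_{\bT_\aff}(\varphi) \leq h_N/W_N.
  \end{gather*}
  If $\eps > \delta_\bT(\varphi)$, then by the same lemma there is $k$ such that no model of $\bT$ has an $\eps$-ladder of length $k$.
  Theorem~\ref{thm:Harmonic} then gives $\limsup_N h_N/W_N \leq \eps + 2^{-p}$ for every $p$.
  This proves the first assertion.
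  The equivalences follow, since $\eps$-stability means that the defect of the theory is less than $\eps$, and the condition in (3) says that $h_N < \eps W_N$.

  For the last assertion we may assume that $\eps + \eta \leq 1$, because $h_N \leq W_N$.
  Apply Theorem~\ref{thm:Harmonic} with $p = \lceil \log_2(2/\eta) \rceil$, and call its constant $C_0$.
  Since $W_N \geq \log N - 1$ and $\eta/2 \geq 2^{-p} \geq 2^{-m}$, it suffices that
  \begin{gather*}
    (C_0 \log\log N)^{2m} \sqrt{\log N} + 1 < 2^{-m} \log N.
  \end{gather*}
  This holds when $\log\log N \geq C m \log m$, for a large enough absolute constant $C$.
\end{proof}

This proof involves neither direct integrals nor extremal models.
The continuous condition of \cite[\S4]{BI} that witnesses $\eps$-stability says that, for some $k$ and some $\eps_0 < \eps$, there is no $\eps_0$-ladder of length $k$.
The last assertion of the theorem computes a suitable $N$ from $k$ and $\eps - \eps_0$.
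After clearing denominators, (3) is an affine condition of exactly the shape requested there.

\begin{rmk}
  \label{rmk:Weights}
  Equal weights would not do.
  Suppose that $\varphi(a,b') - \varphi(a',b) = c > 0$ in some model.
  Let $(a_i,b_i)$ be $(a,b)$ for $i < N/2$ and $(a',b')$ for the other $i < N$.
  Then
  \begin{gather*}
    \binom{N}{2}^{-1} \sum_{i<j<N} \bigl( \varphi(a_i,b_j) - \varphi(a_j,b_i) \bigr) = \binom{N}{2}^{-1} \lfloor N^2/4 \rfloor \, c \geq c/2.
  \end{gather*}
  The left hand side is also the mean of $\varphi(a_i,b_j) - \varphi(a_{j'},b_{i'})$ over all $i<j<N$ and $i'<j'<N$.
  So the unweighted analogue of (3) fails for every $N$ and every $\eps \leq c/2$, even if $\varphi$ is stable.
\end{rmk}

Theorem~\ref{thm:DirectIntegral} needs no uniformity across the fibres, and so it gives information that the finitary bounds do not.
The following sharpens the criterion for stability in terms of extremal models in \cite[\S4]{BI}.

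\begin{cor}
  Let $T$ be an affine theory.
  Then $\varphi$ is $\eps$-stable in $T$ if and only if $\delta(\varphi^M) < \eps$ for every extremal model $M$ of $T$.
\end{cor}
\begin{proof}
  By \cite[Cor.~10.3]{BIT}, each model of $T$ admits an affine embedding in a direct integral of extremal models.
  Apply Theorem~\ref{thm:DirectIntegral}(2) and Lemma~\ref{lem:EpsStable}.
\end{proof}

Finally, consider the pairs $(\bT,\varphi)$ such that, in every model of $\bT$, the formula $\varphi$ is $\{0,1\}$-valued and has Littlestone dimension at most $d$.
Any stable formula of a classical theory gives such a pair, for some $d$, once it is named by a relation symbol.
The models of $\bT_\aff$ then include the structures of random variables $L^1(\Omega,M)$ for $M \vDash \bT$, where $\varphi$ is interpreted as a probability.
Let $N(d,\eps)$ be the supremum of the lengths of $\eps$-ladders in models of $\bT_\aff$, over all these pairs.

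\begin{thm}
  \label{thm:Length}
  For all $d \geq 1$ and $0 < \eps \leq 1$,
  \begin{gather*}
    d \lfloor 1/\eps \rfloor \leq \log_2 N(d,\eps) \leq C\, \frac{d}{\eps}\, \lambda(d,1/\eps).
  \end{gather*}
\end{thm}
\begin{proof}
  Suppose that a model of $\bT_\aff$ has an $\eps$-ladder of length $N$, and let $x = (\log N)/d$.
  By \eqref{eq:Transfer} and Theorem~\ref{thm:TwoValued}, $x \leq C\lambda(d,x)/\eps$.
  Since $\lambda(d,x) \leq C\sqrt{1+x}$, this first gives $x \leq C/\eps^2$.
  Hence $\lambda(d,x) \leq C\lambda(d,1/\eps)$, and the upper bound follows.

  For the lower bound, let $q = 2^d$ and $m = \lfloor 1/\eps \rfloor$.
  Let $M$ be the discrete structure of all pairs $(u,s)$, where $u$ is a finite word over $\{0,\dots,q-1\}$ and $s < q$.
  Let $\varphi\bigl((u,s),(v,t)\bigr)$ be $1$ if $u = v$ and $s < t$, and $0$ otherwise, and let $\bT$ be the theory of $M$.
  In a model of $\bT$, each set $\{b : \varphi(a,b) = 1\}$ has fewer than $2^d$ elements, and therefore has dimension less than $d$.
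  So $\varphi$ has dimension at most $d$.

  Let $\Omega = \{0,\dots,m-1\}$ with the uniform measure.
  For each word $x$ of length $m$, define $a_x = b_x \in L^1(\Omega,M)$ by $l \mapsto (x\rest l, x_l)$.
  Then $\varphi(a_x,b_y)$ is $1/m$ if $x$ precedes $y$ lexicographically, and $0$ otherwise.
  This is an $\eps$-ladder of length $2^{dm}$.
\end{proof}

\begin{qst}
  Is $H_N \leq Cd$ for every two-valued function of Littlestone dimension $d \geq 1$?
  This would remove the factor $\lambda$ from Theorem~\ref{thm:Length}.
  For real-valued formulas, can the doubly exponential dependence of $N$ on $k$ in Theorem~\ref{thm:Theory} be reduced to a single exponential?
\end{qst}

\end{document}
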